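\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Builder beats Erd\H os--Szekeres, but only just}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Ramsey game, Builder draws edges one at a time and Painter immediately colors each one red or blue. Let $\tilde r(s,n)$ be the number of turns Builder needs to force a red $K_s$ or a blue $K_n$. We prove that
\[
n^3e^{-O(\sqrt{\log\log n})}\le \tilde r(3,n)\le O(n^3/\log\log n).
\]
Thus the cubic bound given by the Erd\H os--Szekeres argument is not tight, but Builder cannot save any fixed power of $\log n$. In particular, the logarithmic saving in the classical Ramsey number $r(3,n)$ does not survive online. Our Builder strategy also improves the best known upper bound on $\tilde r(s,n)$ for every fixed $s\ge4$.
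\end{abstract}

\section{Introduction}
The Ramsey number $r(s,n)$ is the least $N$ such that every red/blue coloring of $K_N$ contains a red $K_s$ or a blue $K_n$. Much of the probabilistic method grew out of the case $s=3$. Erd\H os and Szekeres \cite{ErSz} showed that $r(3,n)=O(n^2)$, and Erd\H os \cite{Er} showed that $r(3,n)=\Omega(n^2/\log^2n)$. The truth is $\Theta(n^2/\log n)$, by the upper bound of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and the lower bound of Kim \cite{Ki}. The constant is now known up to a factor of $2+o(1)$ \cite{Sh,CJMS,HHKP}, and Brada\v c \cite{Br} recently proved that $r(s,n)=n^{s-1+o(1)}$ for every fixed $s$.

It is natural to ask what remains of these logarithms when the graph is built against an opponent. Fox, He, and Wigderson \cite{FHW} answered this for their game Ramsey, Paper, Scissors, whose value differs from the classical prediction by a factor of order $\sqrt{\log n}$. The same question has remained open for the older and more widely studied game that theirs resembles, the online Ramsey game of Beck \cite{Be} and Kurek and Ruci\'nski \cite{KuRu}. Here Builder draws one edge per turn on an infinite vertex set, and Painter colors it at once. The online Ramsey number $\tilde r(s,n)$ is the least number of turns in which Builder can force a red $K_s$ or a blue $K_n$.

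Conlon, Fox, Grinshpun, and He \cite{CFGH} proved that
\[
\Omega(n^3/\log^2n)\le\tilde r(3,n)\le O(n^3).
\]
These are the online versions of the bounds of Erd\H os and of Erd\H os and Szekeres, and to our knowledge they are the best in the literature. Guo and Warnke \cite{GW} extended the lower bound to other graphs, and asked whether methods like Kim's would improve it. Each of the two bounds is $n$ times its classical counterpart, so the obvious guess is that $\tilde r(3,n)$ has order $n\cdot r(3,n)=\Theta(n^3/\log n)$. Our main theorem shows that neither this guess nor either of the known bounds is the truth.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all sufficiently large $n$,
\[
\frac{n^3}{\exp(176\sqrt{\log\log n})}\le\tilde r(3,n)\le\frac{Cn^3}{\log\log n}.
\]
In particular, $\tilde r(3,n)=n^3/(\log n)^{o(1)}$, and yet $\tilde r(3,n)=o(n^3)$.
\end{thm}

One consequence is that the order of $\tilde r(3,n)$ is not $n^3(\log n)^c$ for any real $c$. Another is that Painter can last almost $\log n$ times longer than $n\cdot r(3,n)$ turns. By then the vertices of degree at least $n$ may far outnumber $r(3,n)$, so they contain large sets with no red edge, but Builder is unable to exploit this. The theorem does not determine the exact order of $\tilde r(3,n)$.

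The upper bound extends to all cliques. For fixed $s$, it was shown in \cite{CFGH} that $\tilde r(s,n)=O(n^s/(\log n)^{\lfloor s/2\rfloor-1})$. We improve this for every $s\ge3$, and by a power of $\log n$ when $s\ge5$.

\begin{thm}\label{thm:builder}
For every fixed $s\ge3$,
\[
\tilde r(s,n)=O\left(\frac{n^s}{(\log n)^{s-3}\log\log n}\right).
\]
\end{thm}

In Section~\ref{sec:background} we outline both strategies. Theorem~\ref{thm:builder} is proved in Section~\ref{sec:builder}. The lower bound, which takes most of the work, is proved in Section~\ref{sec:painter}. We close with some open problems.

Logarithms are natural, $n$ is sufficiently large throughout, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. We drop floors and ceilings where they do not matter.

\section{Background and Winning Strategies}\label{sec:background}
A \emph{blue clique} is a set of vertices all of whose pairs have been built and colored blue. If Builder's strategy calls for an edge that already exists, she uses its color and spends no turn. We need the following theorem of Shearer \cite{Sh}.

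\begin{thm}\label{thm:shearer}
A triangle-free graph with $m$ vertices and average degree at most $d$ has an independent set of order at least $(1-o(1))m(\log d)/d$, where $o(1)\to0$ as $d\to\infty$.
\end{thm}

We use the Chernoff bound in the following form. If $X$ is a sum of at most $m$ indicators, each equal to $1$ with probability at most $p$ given the earlier ones, then $\Pr[X\ge2mp+x]\le e^{-x/3}$.

Builder's strategy for $s=3$ is a local search. She keeps a blue clique $I$ and joins it to a pool of about $n^2/\ell$ vertices. If she has not already won, then red degrees are below $n$, so a typical pool vertex has at most $\ell$ red neighbors in $I$. She looks for a blue clique $B$ in the pool with at most $|B|/2$ red neighbors in $I$ altogether, and swaps it in. To find $B$, she forces the first red neighbors of its vertices to coincide often, then the second, and so on. Each step raises the costs to a constant power, so she can afford $\ell$ of order $\log\log n$.

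Painter's strategy is designed to defeat such swaps. He gives each vertex a random label with $\ell$ entries from a set $\Omega$, and the label determines its red neighbors among the vertices of very high degree. A blue $K_n$ then yields a small set $A\subseteq\Omega$ that contains all entries of half of its vertices. Few vertices have all their entries in $A$, so if Painter knew $A$ he could \emph{flag} them and color edges between them red at a much higher rate. Instead, he learns $A$ from the labels of the vertices whose degree becomes large. Learning lags behind play, and in each \emph{epoch} some vertices slip through. However, their entries lie in a much smaller subset of $A$, where the argument can be repeated. It ends after about $\sqrt{\log\log n}$ scales, each of which costs a constant factor.

Several ingredients are borrowed. Treating vertices according to their degree, and refusing red edges that would close a triangle, come from \cite{CFGH} and ultimately from \cite{Er}. The labels are reminiscent of the random blow-ups in \cite{CJMS,HHKP}. The learning uses multiplicative weights \cite{LW}, on dyadic time blocks as in \cite{DGS}. Our covers are related to graph containers \cite{KW}, and one step is a form of dependent random choice \cite{FS}.

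\section{Builder's winning strategy}\label{sec:builder}
Put $D_1=1$ and $D_s=n(100n/\log n)^{s-2}$ for $s\ge2$. We first show that Builder can match the bound of Ajtai, Koml\'os, and Szemer\'edi if she may spend $n^{3/2}$ turns per vertex.

\begin{lem}\label{lem:finish}
For fixed $s\ge1$, Builder can force a red $K_s$ or a blue $K_n$ inside any set $V$ of $D_s$ vertices within $n^{3/2}D_s$ turns.
\end{lem}
\begin{proof}
This is clear for $s\le2$, so let $s\ge3$. If at some point a vertex has $D_{s-1}$ red neighbors in $V$, or a red edge has $D_{s-2}$ common red neighbors in $V$, then Builder finishes by induction in $n^{3/2}D_{s-1}$ further turns. Assume this never happens.

Let $m=n^{1.1}$ and $d=4mD_{s-1}/D_s=n^{0.1}(\log n)/25$. Builder selects a set $S$ of $m$ vertices one at a time, joining each to all of $V$. She always selects a vertex that has at most $d$ red neighbors in $S$ and completes no red triangle with $S$. These conditions exclude at most $D_s/4+mdD_{s-2}<D_s/2$ vertices, so she can do so. The red graph on $S$ is triangle-free with average degree at most $2d$. By Theorem~\ref{thm:shearer}, $S$ contains a blue clique of order $(1.25-o(1))n$. In all cases she spends at most $mD_s+n^{3/2}D_{s-1}\le n^{3/2}D_s$ turns.
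\end{proof}

Now fix $s\ge3$ and write $\Delta=D_{s-1}$. By Lemma~\ref{lem:finish}, at an additional cost of $n^{3/2}\Delta$ turns we may assume for the rest of this section that
\begin{equation}\label{eq:deg}
\text{all red degrees are less than $\Delta$, and red edges have fewer than $D_{s-2}$ common red neighbors.}
\end{equation}
The next lemma is the heart of the strategy.

\begin{lem}\label{lem:compress}
Let $k\ge0$ and $x\ge2^{10}$ satisfy $x^{4^k}\le n^{1/3}$. Let $|I|\le n$, and let $U$ be a set of at least $\Delta n/x$ vertices outside $I$. Suppose each $v\in U$ has red neighbors $\phi_1(v),\dots,\phi_k(v)\in I$. Then Builder can produce a nonempty blue clique $B\subseteq U$ with $|B|\le n/x$ and $|\phi_i(B)|\le|B|/x$ for all $i\le k$, using at most $|B|\Delta n/x$ turns.
\end{lem}
\begin{proof}
We induct on $k$. For $k=0$, take a single vertex. For $k\ge1$, let $w=n/(2^9x^2)$. Restricting to the $w$ most popular values of $\phi_k$, we find $U'\subseteq U$ with $|U'|=w\Delta/x$ and $|\phi_k(U')|\le w$.

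Builder grows a set $S\subseteq U'$ from the empty set. Call $v\in U'\setminus S$ \emph{available} if it has at most $20x^2$ red neighbors in $S$, none of which has the same value of $\phi_k$ as $v$. Suppose that $|S|\le5xw$. By \eqref{eq:deg}, at most $5xw\Delta/(20x^2)=|U'|/4$ vertices fail the first condition. A vertex failing the second is a common red neighbor of $u$ and $\phi_k(u)$ for some $u\in S$, so there are at most $|S|D_{s-2}$ of them. Since $\Delta/D_{s-2}\ge n/\log n$ and $x\le n^{1/12}$, at least $|U'|/2\ge\Delta n/x^4$ vertices are available.

While $|S|<4xw$, Builder applies the induction hypothesis to the available vertices, with $k-1$ and $x^4$. She adds the resulting clique to $S$ and joins it to all of $U'$. Each clique has order at most $n/x^4\le xw$, so she stops with $4xw\le|S|\le5xw$. At that point:
\begin{itemize}
\item all pairs in $S$ are built, and at most $20x^2|S|$ of them are red;
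\item the two ends of each red edge in $S$ have different values of $\phi_k$;
\item $|\phi_i(S)|\le|S|/x^4$ for $i<k$.
\end{itemize}

Retain each element of $\phi_k(S)$ independently with probability $p=1/(80x^2)$. Let $S'$ be the set of vertices in $S$ whose value is retained, and let $e(S')$ count its red edges. Each red edge survives with probability $p^2$, so
\[
\mathbb E\bigl[|S'|-e(S')-x|\phi_k(S')|\bigr]\ge p|S|-20x^2p^2|S|-xpw\ge p|S|/2.
\]
Fix an outcome attaining this bound, and delete an end of each red edge. We obtain a blue clique $B$ with $|B|\ge x|\phi_k(B)|+|S|/(160x^2)$. Hence $|\phi_i(B)|\le160|B|/x^2\le|B|/x$ for $i<k$, and $|B|\le5xw\le n/x$. The number of turns is at most
\[
|S|\left(|U'|+\frac{\Delta n}{x^4}\right)\le160x^2|B|\cdot\frac{3\Delta n}{2^{10}x^3}\le\frac{|B|\Delta n}{x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:builder}]
Let $\ell=\lfloor\frac12\log\log n\rfloor$ and $x=\ell^3$, so that $x^{4^\ell}=n^{o(1)}$. Builder fixes a set $V$ of $M=4\Delta n/\ell$ vertices. She maintains a blue clique $I\subseteq V$, initially empty, whose vertices are joined to all of $V$.

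Suppose $|I|<n$. By \eqref{eq:deg}, at most $M/4$ vertices have more than $\ell$ red neighbors in $I$. So for some $k\le\ell$, at least $M/(2\ell+2)\ge\Delta n/x$ vertices of $V\setminus I$ have exactly $k$ red neighbors in $I$. Lemma~\ref{lem:compress} gives a blue clique $B$ among them with at most $\ell|B|/x\le|B|/2$ red neighbors in $I$ altogether. Builder replaces these neighbors by $B$ and joins $B$ to all of $V$.

This step takes at most $2M|B|$ turns and increases $|I|$ by at least $|B|/2$. The cliques $B$ used before $|I|$ reaches $n$ have total order at most $3n$. She therefore wins within $6Mn+n^{3/2}\Delta=O(n^2D_{s-1}/\log\log n)$ turns.
\end{proof}

\section{Painter's winning strategy}\label{sec:painter}
The following theorem implies the lower bound in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:painter}
Painter has a randomized strategy which never creates a red triangle and, against any fixed strategy of Builder, w.h.p.\ avoids a blue $K_n$ for $n^3\exp(-176\sqrt{\log\log n})$ turns.
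\end{thm}

Let $J=\lceil\sqrt{\log\log n}\rceil$, $Q=(10^{-3}\log n)^{1/(J+23)}$ and $q=\lfloor Q/1000\rfloor$, so that $\log Q=(1+o(1))J$. For $j\ge0$, put
\[
L_j=\exp(Q^{j+23}),\quad \beta_j=\exp(-q^{j+20}),\quad \alpha_j=\beta_j^2,\quad b_j=n/L_j,\quad p_j=L_j^2/n.
\]
Also put
\[
k=\lceil Q^{11}\rceil,\quad \ell=J(J+1)k,\quad \rho=Q^{25},\quad p=\rho^2/n,\quad N=n^2/\rho^4.
\]
Since $\log1001<7$, for $j\le J+1$ we have
\begin{equation}\label{eq:par}
L_{j+1}=L_j^Q,\qquad\beta_{j+1}=\beta_j^q,\qquad L_J=n^{1/1000},\qquad\beta_j^{Q^{10}}\le1/L_j.
\end{equation}
Moreover, each of $\log n$, $2^\ell$, $\rho$ and $1/\alpha_{j+2}$ is $L_j^{o(1)}$. We use these facts freely.

Painter will survive $T=n^3/(2\rho^7)$ turns, which is enough. We may take the vertex set to be $[n^3]$. Fix a set $\Omega$ of size $nL_1^{100}$, and write $\mu$ for the uniform probability measure on $\Omega$ and on its powers. A \emph{region} is a subset of $\Omega^\ell$.

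Painter colors some pairs privately before they are built, and reveals the color if Builder asks. The \emph{degree} of a vertex counts only built edges, while its red neighbors include the private ones. After each turn he updates the following data, one vertex at a time.

\medskip\noindent\textbf{Degrees and flags.}
A vertex is \emph{active} once its degree reaches $n/\rho^3$. For $0\le j\le J$, let $H_j$ be the set of vertices of degree at least $n^2/L_j^{10}$. Then $H_0\subseteq\dots\subseteq H_J$ and $|H_j|\le nL_j^{10}$, and there are at most $N$ active vertices. Vertices in $H_J$ are \emph{heavy} and the others are \emph{light}.

On becoming active, a vertex $v$ receives a \emph{label} $y_v\in\Omega^\ell$, whose coordinates we call the \emph{entries} of $v$. Painter keeps growing sets $F_0,\dots,F_J$, each containing all heavy vertices. For $j\ge4$ he will sometimes \emph{flag} a region at level $j$, which puts all vertices with labels in that region into $F_j$. The flagged regions are specified in Sections~\ref{sec:flag} and~\ref{sec:learn}, and their total measure is always at most $1/4$.

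\medskip\noindent\textbf{Random edges.}
The \emph{level} of a pair is the largest $j$, if there is one, such that both ends lie outside $H_j$ or both lie in $F_j$. A pair is \emph{closed} if its ends have a common red neighbor or a common entry (in any positions). To \emph{decide} an uncolored pair, Painter colors it red with probability $p_j$ if it has level $j$ and is not closed, and otherwise colors it blue. We call the resulting red edges \emph{random edges}.

He decides every uncolored pair that Builder builds. When a vertex becomes heavy, he also decides all uncolored pairs between it and the other heavy vertices.

\medskip\noindent\textbf{Label edges.}
On entering $H_1$, a vertex $u$ receives a set $\Gamma(u)\subseteq\Omega$. We say $u$ is \emph{matched} to a light vertex $v$ if $v$ has an entry in $\Gamma(u)$. As soon as $u$ is matched to $v$, Painter makes $uv$ a red \emph{label edge}, with two exceptions. If $uv$ is already colored, we say that $u$ \emph{misses} $v$. If $uv$ would complete a red triangle, we say that $v$ is \emph{spoiled}. Spoiled vertices, and vertices missed by a member of $H_0$, are put into $F_0$.

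\medskip\noindent\textbf{The draws.}
The label $y_v$ is uniformly random, conditioned on three requirements:
\begin{itemize}
\item it lies in no region flagged so far;
\item it shares no entry with a red neighbor of $v$;
\item it has no entry in any $\Gamma(u)$ with $uv$ already colored.
\end{itemize}
The set $\Gamma(u)$ contains each element independently with probability $p$, conditioned on $|\Gamma(u)|\le2p|\Omega|$ and on $u$ missing at most $n/L_1^9$ vertices.

The requirements on $y_v$ exclude measure at most $\frac14+\frac{n}{\rho^3}(\ell^2/|\Omega|+2\ell p)<\frac12$. Before conditioning, $u$ misses at most $\ell pn^2/L_1^{10}$ vertices in expectation. Hence \emph{in every draw, the conditioning at most doubles the probability of any event}.

\medskip
No red triangle is ever created. Painter gives up if some red degree exceeds $n/\rho$ or some $|F_j|$ exceeds $n^2/L_j^{10}$. All estimates refer to the game stopped at that point, and we will see that w.h.p.\ he does not give up.

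\subsection{Blue cliques}
We first collect some typical properties of the red graph.

\begin{lem}\label{lem:typical}
W.h.p.\ the following hold throughout the game.
\begin{enumerate}
\item[(a)] All labels are distinct. For nonempty $Z\subseteq\Omega$ and $1\le m\le\ell$, at most $4N\binom\ell m\mu(Z)^m+50|Z|\log n$ vertices have at least $m$ entries in $Z$. In particular, each element of $\Omega$ is an entry of at most $n/L_1^{100}$ vertices.
\item[(b)] Each vertex lies in at most $n/L_j^7$ random edges of level at least $j$, is the light end of at most $L_1^{11}$ label edges, and has red degree at most $n/\rho$. Up to and including the decisions made when it becomes heavy, its red degree is at most $n/L_J^7$.
\item[(c)] There are at most $n^{2.01}$ red edges. If $|W|\le|S|$, then at most $10^4|S|+L_J^3|S||W|/n$ random edges join $S$ to $W$.
\item[(d)] Any two of the sets $\Gamma(u)$ share at most $10$ elements, and any $n/4$ of them cover all but at most $n/\rho$ elements of $\Omega$.
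\item[(e)] If $|S|\ge b_j$, and at least $|S|^2/10$ pairs in $S$ are decided at level at least $j$ while not closed, then one of these pairs is red.
\item[(f)] At most $n^{1.2}$ vertices are spoiled.
\end{enumerate}
\end{lem}
\begin{proof}
Two labels coincide with probability at most $2N^2|\Omega|^{-\ell}$. The rest of (a) follows from the Chernoff bound and a union bound over the at most $n^{2z}$ sets $Z$ of each size $z$.

For (b), a vertex takes part in at most $2n^2/L_j^{10}$ decisions of level $j$. It takes part in at most $2n^2/L_J^{10}$ decisions of any kind until it has become heavy. The Chernoff bound gives the claims on random edges. It also shows that each element of $\Omega$ lies in at most $5\rho^2L_1^{10}$ of the sets $\Gamma(u)$, which bounds the label edges at a light end. By (a), each $u$ is matched to at most $9\ell n/\rho^2$ vertices.

There are at most $T+|H_J|^2$ decisions and at most $NL_1^{11}$ label edges, which gives the first part of (c). The random edges can be coupled into $G(n^3,p_J)$. So a given pair $S,W$ violates (c) with probability at most $(e/L_J)^{10^4|S|}\le n^{-9|S|}$, and we take a union bound.

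For (d), index $H_1$ by order of entry. Two given sets share $11$ elements with probability at most $4(|\Omega|p^2)^{11}=n^{-11+o(1)}$. The second claim fails with probability at most
\[
\binom{nL_1^{10}}{n/4}\binom{|\Omega|}{n/\rho}2^{n/4}e^{-pn^2/(4\rho)}\le L_1^{5n}e^{-\rho n/4}=o(1),
\]
since $\rho=Q\log L_1$.

A given set $S$ violates (e) with probability at most $e^{-p_j|S|^2/10}\le e^{-L_j|S|/10}$, which again allows a union bound.

For (f), we bound the expected number of vertices spoiled while (a)--(c) hold. Apply (b) and (c) to a set of size $nL_J^{10}$ containing $H_J$. We find that at most $nL_J^{10}$ vertices have more than $n^{0.05}$ heavy red neighbors, and that they have at most $n^{1.03}$ heavy red neighbors in total, counted with multiplicity. Likewise, $H_J$ spans at most $n^{1.03}$ red edges. Hence there are at most $n^{2.07}$ red paths $vwu$ with $u$ heavy. Now suppose a draw matches $u$ to $v$, and $v$ is spoiled because $uw$ and $vw$ are red. There are three cases.
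\begin{itemize}
\item Both edges predate the draw. For a given path, the match has probability at most $4\ell p$, so this case contributes at most $n^{1.08}$.
\item The draw of $\Gamma(u)$ matches $u$ to both $v$ and $w$. These are light and joined by a random edge, so they share no entry. The probability is therefore at most $2\ell^2p^2$, and the contribution is at most $|H_1|\cdot2n^{2.01}\cdot2\ell^2p^2\le n^{1.02}$.
\item The draw of $y_v$ matches both $u$ and $w$ to $v$. This happens through two different coordinates with probability at most $8\ell^2p^2$, contributing at most $n^{1.04}$. Otherwise $v$ has an entry in $\Gamma(u)\cap\Gamma(w)$. The pair $uw$ was colored before the later of these two sets was drawn. So these intersections have expected total size at most $n^{1.03}\cdot4p^2|\Omega|\le n^{0.04}$, and by (a) they contribute at most $n^{1.04}$.
\end{itemize}
Markov's inequality gives (f).
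\end{proof}

From now on we assume the conclusions of Lemma~\ref{lem:typical}. In particular,
\[
|F_0|\le|H_J|+n^{1.2}+|H_0|n/L_1^9\le n^2/L_0^{10}.
\]
For $j=1,2,3$ we simply have $F_j=H_J$.

We would like high red rates to rule out large blue cliques. The obstruction is that a red neighborhood is a blue clique for free, so we keep track of where such sets come from.

\begin{Def}
A \emph{slice} is the set of vertices having a given element of $\Omega$ as an entry. For $4\le h\le J$, the \emph{$h$-star} of $w$ is the set of vertices $v$ that were joined to $w$ by a random edge of level at most $h$, at a time when $v$ was light and $w$ was heavy. The \emph{$h$-groups} are the slices and the $h$-stars. The only \emph{$(J+1)$-group} is the set of all active vertices. A set is \emph{$h$-spread} if it has fewer than $n/L_h^3$ vertices in each $h$-group at the end of the game.
\end{Def}

\begin{lem}\label{lem:cliques}
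\begin{enumerate}
\item[(a)] In a blue clique of order $n/10$, more than $n^2/\rho^3$ pairs had no level when they were decided.
\item[(b)] Let $4\le j\le h\le J$, and let $B$ be an $h$-spread blue clique. At any time, at most $b_j$ vertices of $B$ lie in $F_j\setminus H_j$. Also, at most $b_j$ vertices of $B$ never enter $H_j$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), let $S$ be a counterexample. In (b), let $S$ consist of $b_j$ of the vertices in question. In the latter case every pair in $S$ was decided at level at least $j$: before the given time both ends were outside $H_j$, and afterwards both were in $F_j$. By Lemma~\ref{lem:typical}(e), it suffices to show in both cases that only $o(|S|^2)$ pairs of $S$ were closed when decided.

The number of pairs with a common entry is at most $|S|\ell n/L_1^{100}$ in (a), and at most $|S|\ell n/L_h^3$ in (b). Both bounds are $o(|S|^2)$.

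Let $d(w)$ be the final number of red neighbors of $w$ in $S$, and let $W=\{w:d(w)>L_J^5\}$. Whenever a pair is decided, one of its ends is light or has just become heavy, and so has red degree at most $n/L_J^7$. Thus vertices outside $W$ close at most $|S|n/L_J^2=o(|S|^2)$ pairs. It remains to show that $\sum_{w\in W}d(w)^2=o(|S|^2)$.

Write $d=d'+d''$, where $d''(w)$ counts the label edges whose light end is in $S$ and whose other end is $w$. By Lemma~\ref{lem:typical}(b,c), every set $W'$ of size at most $|S|/L_J^4$ satisfies
\[
\sum_{w\in W'}d'(w)\le10^5|S|,\qquad\sum_{w\in W'}d''(w)\le L_1^{11}|S|.
\]
It follows that $|W|<|S|/L_J^4$, so these bounds apply to $W$.

In (b), consider the red edges from $w$ to $S$. Apart from at most $3n/L_h^7$ of them, they go to the $h$-star of $w$ or to one of $|\Gamma(w)|\le L_1^{101}$ slices. Hence $d(w)\le n/L_h^{5/2}$, and $\sum_Wd(w)^2\le2L_1^{11}|S|n/L_h^{5/2}=o(|S|^2)$.

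In (a), we have $d(w)\le n/\rho$, so $\sum_Wd'(w)^2=o(n^2)$. The vertices with $d''(w)\le n/L_1^{20}$ contribute $o(n^2)$ to $\sum_Wd''(w)^2$, and there are at most $L_1^{31}$ others. A vertex matched to both $w$ and $w'$ has an entry in $\Gamma(w)\cap\Gamma(w')$ or two entries in $\Gamma(w)\cup\Gamma(w')$. By Lemma~\ref{lem:typical}(a,d), there are at most $n/L_1^{99}$ such vertices. By inclusion--exclusion, the large values of $d''$ sum to at most $2|S|$, so their squares sum to at most $2|S|n/\rho=o(n^2)$.
\end{proof}

\subsection{Flagging}\label{sec:flag}
Lemma~\ref{lem:cliques}(b) protects a flagged region, but Painter can afford to flag only a few regions. We now show how he can protect exponentially many.

Call a region \emph{$j$-small} if it has measure at most $L_j^{-50}$ and at most $n^2L_j^{-50}$ vertices ever receive a label in it. For $Z\subseteq\Omega$, let $Y(Z)$ be the set of labels with at least $k$ entries in $Z$. By \eqref{eq:par} and Lemma~\ref{lem:typical}(a), $Y(Z)$ is $j$-small whenever $\mu(Z)\le\sqrt{\beta_j}$. During the game Painter will \emph{register} regions at level $j$, which simply means passing them to the following procedure.

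\begin{lem}\label{lem:register}
Let $4\le j\le J$, and suppose that at most $\exp(L_j^{1/4})$ regions are registered at level $j$, all of them $j$-small. Painter can flag regions at level $j$, of total measure at most $L_j^{-10}$, so that $|F_j|\le n^2/L_j^{10}$ and the following holds. If $Y$ is registered at time $t$ and $B$ is an $h$-spread blue clique with $h\ge j$, then at most $n/L_j^{0.7}$ vertices of $B$ have a label in $Y$ and are outside $H_j$ at time $t$.
\end{lem}
\begin{proof}
Consider the scales $P=b_j,2b_j,4b_j,\dots$, up to the first value that is at least $nL_j^{10}$. At each scale, cut the sequence of vertices entering $H_j$ into \emph{blocks} of length $P$. Painter keeps a separate system of weights for each scale, in which a region has weight $1$ when it is registered.

At the start of a block he flags the set $\Phi$ of labels $y$ such that the regions containing $y$ carry more than an $L_j^{-11}$ fraction of the total weight. At the end of the block he doubles the weight of each region $Y$ that was present at its start and for which at least $b_j$ vertices of the block have labels in $Y\setminus\Phi$.

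By averaging, $\Phi$ has measure at most $L_j^{-39}$ and contains at most $n^2L_j^{-39}$ labels of vertices. There are at most $3L_j^{11}$ blocks over all scales, which gives the bounds on the flagged measure and on $F_j$.

By Markov's inequality, the doubling in one block multiplies the total weight by at most $1+L_j^{-11}P/b_j$. These factors have product at most $e$ at each scale. So each region is doubled at most $2L_j^{1/4}$ times per scale.

Now call a block \emph{rich} if it contains more than $2b_j$ of the vertices to be counted. Labels drawn after $\Phi$ is flagged avoid $\Phi$. Hence the vertices of a block with labels in $\Phi$ were all in $F_j\setminus H_j$ at its start, and at most $b_j$ of them are in $B$. So every complete rich block that starts after time $t$ doubles the weight of $Y$, and each scale has at most $2L_j^{1/4}+2$ rich blocks.

No block at the smallest scale is rich. Each maximal non-rich block is either the single block at the largest scale or half of a rich block. Including the at most $b_j$ vertices that never enter $H_j$, the count is $O(b_jL_j^{1/4}\log L_j)\le n/L_j^{0.7}$.
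\end{proof}

Regions of the form $Y(Z)$ have a product structure, which lets Painter protect far more of them. To exploit it, we approximate subsets of $\Omega$ by unions of a few known sets.

\begin{Def}
A \emph{$(\delta,\eta)$-cover} of $A\subseteq\Omega$ is a growing set $\tilde A\subseteq\Omega$, initially empty, with \emph{residual} $A^\circ=A\setminus\tilde A$. It can \emph{absorb} a set $C$ if
\[
\mu(C\cap A^\circ)\ge\max\{\delta\mu(C\setminus\tilde A),\eta\},
\]
and absorbing $C$ replaces $\tilde A$ by $\tilde A\cup C$.
\end{Def}

A cover absorbs at most $1/\eta$ sets, and it always satisfies $\mu(\tilde A)\le\mu(A)/\delta$. If it cannot absorb $C$, then
\begin{equation}\label{eq:shrink}
\mu(C\cap A^\circ)\le\max\{\delta\mu(C),\eta\}.
\end{equation}

\begin{lem}\label{lem:submit}
Fix $4\le h\le J$. Suppose that for each $4\le j\le h$, Painter \emph{submits} at level $j$, at various times, at most $\exp(L_h^{1/10})$ sets $Z\subseteq\Omega$ with $\mu(Z)\le\beta_j$. By registering at most $\exp(L_j^{1/5})$ $j$-small regions at each level $j$, he can ensure the following. If $Z$ is submitted at level $j$ at time $t$, then each $h$-spread blue clique has at most $n/\sqrt{L_j}$ vertices that are light at time $t$ and have at least $Jk$ entries in $Z$.
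\end{lem}
\begin{proof}
Painter maintains families $\mathcal F_4,\dots,\mathcal F_h$ of \emph{dated sets} $(Z,t)$. Members of $\mathcal F_j$ satisfy $\mu(Z)\le\beta_j$ and are added at time $t$, and they include the sets submitted at level $j$.

For $j<h$, each member of $\mathcal F_j$ carries a $(\sqrt{\beta_j},\beta_{j+1})$-cover, and each successive residual is dated by the time it arises. Every intersection of at most $2q$ such residuals, past or present, that has measure at most $\beta_{j+1}$ is added to $\mathcal F_{j+1}$, dated by its latest residual. By induction on $j$,
\[
\log|\mathcal F_j|\le(5q)^jL_h^{1/10}\le L_h^{1/5}.
\]
We prove the conclusion for all members of $\mathcal F_j$, with $(h-j+1)k$ in place of $Jk$, by downward induction on $j$. For $j=h$, Painter registers $Y(Z)$ at time $t$, and Lemma~\ref{lem:register} applies.

Let $j<h$. Cut the sequence of vertices entering $H_j$ into \emph{rounds} of length $b_j$. An \emph{item} is a pair $(v,K)$, where $K$ is a set of $(h-j)k$ coordinates. It \emph{fits} $(Z,t)$ if $v$ is light at time $t$ and its entries in the coordinates $K$ lie in $Z$. Put $m_d=b_j/L_j^{20d}$.

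At the end of a round, Painter builds a tree. Each node has a dated set, its \emph{core}, and holds items that fit the core. The root has core $(\Omega,0)$ and receives all items from the round. A node whose core has measure at most $\beta_{j+1}$ is \emph{terminal}. At any other node, with depth $d$ and core $C$, he repeats the following step for as long as possible.
\begin{quote}
Find a current residual $Z^\circ$ with $\mu(C\cap Z^\circ)\le\max\{\sqrt{\beta_j}\mu(C),\beta_{j+1}\}$ that is fitted by at least $m_{d+1}$ of the items still at the node. Move these items to a new child with core $C\cap Z^\circ$, dated by the later of the two dates.
\end{quote}
The depth is at most $2q$, so terminal cores belong to $\mathcal F_{j+1}$. Over all rounds there are at most $2^\ell nL_j^{10}/m_d$ nodes of depth $d$, and so at most $L_j^{41q}\le n$ nodes altogether.

After building the tree, he lets each cover absorb its cores until no more can be absorbed. If a cover $\tilde Z$ has changed, he registers $Y(\tilde Z)$ at level $j$. Each cover is a union of at most $1/\beta_{j+1}$ cores and has measure at most $\sqrt{\beta_j}$. So, ignoring duplicates, he registers only $\exp(L_j^{o(1)})$ regions, all $j$-small.

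Now fix $(Z,t)\in\mathcal F_j$ and an $h$-spread blue clique, and consider the vertices to be counted. Call a round \emph{good} if it starts after time $t$, is completed, and does not change the cover of $Z$. All but $(1/\beta_{j+1}+3)b_j$ of our vertices enter $H_j$ in a good round.

Let $v$ be such a vertex, and let $(Z^\circ,t')$ be the residual in force during its round, with cover $\tilde Z$. For each of the at most $1/\beta_{j+1}+1$ residuals, we discard two kinds of vertex. By Lemma~\ref{lem:cliques}(b), at most $b_j$ such $v$ are heavy at time $t'$. By Lemma~\ref{lem:register}, at most $n/L_j^{0.7}$ of them have at least $k$ entries in $\tilde Z$. Every remaining $v$ has an item that fits $(Z^\circ,t')$.

In a good round, \eqref{eq:shrink} holds for $Z^\circ$ and every core. Hence fewer than $m_{d+1}$ of these items stay at any non-terminal node of depth $d$. This accounts for at most $2q\cdot2^\ell nL_j^{-10}\le b_j$ vertices. By induction, the terminal nodes account for at most $L_j^{41q}n/\sqrt{L_{j+1}}\le b_j$ more. The total is $O(n/(\beta_{j+1}L_j^{0.7}))\le n/\sqrt{L_j}$.
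\end{proof}

\subsection{Learning}\label{sec:learn}
There are still far too many subsets of $\Omega$ to submit them all, so Painter has to learn which ones matter. Here we use the randomness of the labels.

Fix $3\le h\le J$. In this subsection a \emph{group} is an $(h+1)$-group. We write $L=L_{h+1}$ and $M=nL^3$, and we put $R=L^5$ if $h<J$ and $R=1$ if $h=J$. Groups are named in advance by a vertex or an element of $\Omega$, so there are at most $n^4$ of them. Note that $n^{4R}\le2^m$ for all $m\ge n^{0.9}$.

If the group $c$ is the slice of $x$, let $\mu_c$ be the law of a uniform label after a random coordinate is reset to $x$. For other groups let $\mu_c=\mu$. A \emph{mark} is a pair $(c,y)$ consisting of a group and a label. It \emph{occurs} when the first vertex to receive the label $y$ belongs to $c$. For a stopping time $t$, define
\[
f_t(c,y)=\begin{cases}
M\mu_c(y)&\text{if $y$ has not been drawn by time $t$},\\
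1&\text{if $(c,y)$ has occurred by time $t$},\\
p_{h+1}&\text{if neither holds and $c$ is a star},\\
0&\text{otherwise}.
\end{cases}
\]
For a set $\sigma$ of marks, let $f_t(\sigma)$ be the product of these values.

\begin{lem}\label{lem:marks}
Let $\sigma$ be a set of $m$ marks with distinct labels. Given the history up to time $t$, the probability that they all occur is at most $f_t(\sigma)$. Also, $\mathbb Ef_t(\sigma)\le3^mf_0(\sigma)$.
\end{lem}
\begin{proof}
Each draw gives $y$ with conditional probability at most $2|\Omega|^{-\ell}$. If $c$ is not a star, the mark needs one of $N$ draws to give $y$. If $c$ is a star, there are two possibilities. Either one of $N$ draws gives $y$, and then a specific decision of level at most $h+1$ comes up red. Or one of the at most $n$ members of the star joins it while inactive, and later draws $y$. Summing over the options gives at most $M\mu_c(y)$ in every case. If $y$ has already been drawn, only the decision remains.

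Once an option is fixed for each mark, the relevant draws and decisions can be recognized before they take place. Marks with different labels use different ones, so the bounds multiply. This proves the first claim.

For the second, $f_t(c,y)$ is at most the sum of three terms: $f_0(c,y)$, the indicator that the mark occurs, and (for stars) $p_{h+1}$ times the indicator that $y$ is drawn. Expand the product. By the same argument, each of the at most $3^m$ terms has expectation at most $f_0(\sigma)$.
\end{proof}

Now let $4\le j\le h$, let $\alpha_{j+1}|\Omega|\le a\le\alpha_j|\Omega|$, and put $\eta=L_h^{-1/20}$. A \emph{learner} assigns to each $a$-element set $A\subseteq\Omega$ a weight, initially $1$, and a $(\beta_j,\eta)$-cover. Let $\nu$ be the probability distribution proportional to the weights.

To \emph{saturate}, the learner repeatedly finds the first set $C\subseteq\Omega$ that can be absorbed by covers of total $\nu$-measure at least $\eta^{2k}$, and lets all those covers absorb it. It saturates once at the start. Its \emph{skip region} is
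\[
\{y:\nu(\{A:y\in Y(A^\circ)\})>L_j^{-11}\}.
\]
To \emph{process} a label $y$, it does nothing if $y$ is in the skip region, and we say that $y$ is \emph{skipped}. Otherwise it \emph{boosts} each $A$ with $y\in Y(A^\circ)$, multiplying its weight by $1/\alpha_{j+1}$, and then saturates.

\begin{lem}\label{lem:learner}
Suppose a learner processes at most $nL_j^{10}$ labels.
\begin{enumerate}
\item[(a)] Each $A$ is boosted at most $2a$ times.
\item[(b)] The covers have measure at most $\beta_j$, and take at most $\exp(L_h^{1/15})$ distinct values.
\item[(c)] The skip region always has $\mu_c$-measure at most $L^{-10^4}$, for every group $c$.
\end{enumerate}
\end{lem}
\begin{proof}
The total weight starts at most $(e/\alpha_{j+1})^a$, and each label multiplies it by at most $1+L_j^{-11}/\alpha_{j+1}$. So it never exceeds $(e^2/\alpha_{j+1})^a\le\alpha_{j+1}^{-2a}$, proving (a).

Each step of a saturation raises the $\nu$-average number of absorptions by at least $\eta^{2k}$, so a saturation has at most $\eta^{-2k-1}$ steps. Thus every cover is a union of at most $1/\eta$ sets from a common list of length at most $n^k$. Its measure is at most $\alpha_j/\beta_j=\beta_j$. This proves (b).

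For (c), let $i=\lceil\log\eta/\log\beta_j\rceil$, so that $\eta^2\le\beta_j^i\le\eta$. Sample $A_1,\dots,A_i$ independently from $\nu$. By saturation, with probability at least $1-i\eta^{2k}$ there is no $d$ for which the cover of $A_d$ can absorb $A_1^\circ\cap\dots\cap A_{d-1}^\circ$. In that case \eqref{eq:shrink} gives $\mu(A_1^\circ\cap\dots\cap A_i^\circ)\le\eta$. Therefore, for a uniform $z\in\Omega^{k-1}$,
\[
\mathbb E_z\,\nu\bigl(\{A:z\in(A^\circ)^{k-1}\}\bigr)^i=\mathbb E\,\mu(A_1^\circ\cap\dots\cap A_i^\circ)^{k-1}\le2\eta^{k-1}.
\]
Let $y$ be in the skip region, and fix any one coordinate. By pigeonhole, some $k-1$ of the other coordinates of $y$ form a tuple $z$ with $\nu(\{A:z\in(A^\circ)^{k-1}\})\ge L_j^{-12}$. By \eqref{eq:par}, $L_j^i\le\eta^{-2Q^{10}}$. So Markov's inequality bounds the $\mu_c$-measure of the skip region by
\[
2^{\ell+1}\eta^{k-1}L_j^{12i}\le\eta^{k/2}\le L^{-10^4}.\qedhere
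\]
\end{proof}

The skip region is tiny, but Builder influences it. She could use unimportant vertices to steer it onto the labels she cares about. We counter this in two ways: Painter registers the labels that her past moves have singled out, and he processes new vertices in many different orders.

A \emph{script} of size $m\ge b_j$ is a set of $m$ marks with distinct labels, using at most $R$ groups, together with a partition into \emph{chunks} $C_0,C_1,\dots$. We require $|C_0\cup\dots\cup C_i|=2^ib_j$ for each $i$, except that the last chunk may be short. To \emph{run} a script from a given state of the learner, we process its labels chunk by chunk, ordering each chunk uniformly at random. The script is \emph{bad} for that state if the expected number of skips exceeds $m/100$.

\begin{lem}\label{lem:exceptional}
W.h.p.\ the following holds for every state that a learner can reach by processing at most $nL_j^{10}$ labels, and for every time $t$ at which $|H_j|$ first takes a given value. There is a region $X$ with $|X|\le n^{1.1}$ such that
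\begin{equation}\label{eq:X}
\sum_\sigma e^{|\sigma|}f_t(\sigma)\le1,
\end{equation}
where the sum is over the scripts that are bad for the state and have no label in $X$.
\end{lem}
\begin{proof}
Fix the state and the value of $|H_j|$. The chunks of a script of size $m$ have geometrically growing sizes, so $\prod_i|C_i|!\ge(m/30)^m$. Choose the $R$ groups, and then sum over the marks in the order in which they are processed. The skip region at each step depends only on the earlier marks, so Lemma~\ref{lem:learner}(c), which holds in every saturated state, gives
\[
\sum_{|\sigma|=m}f_0(\sigma)\,\mathbb E\bigl[L^{10^4\cdot\#\text{skips}}\bigr]\le n^{4R}\left(\frac{30RM}{m}\right)^m2^m\le L^{10m}.
\]
By Jensen's inequality, the bad scripts of size $m$ have total $f_0$-value at most $L^{-90m}$. Hence
\begin{equation}\label{eq:badmass}
\sum_{\sigma\text{ bad}}(3e^2)^{|\sigma|}f_0(\sigma)\le\frac12.
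\end{equation}

Consider the sequences of bad scripts with pairwise disjoint sets of labels whose total size first exceeds $n^{1.1}$ at the last term. Let $\Sigma$ be the sum of $\prod_ie^{|\sigma_i|}f_t(\sigma_i)$ over these sequences. If no suitable $X$ exists, then after any unfinished sequence, the possible next scripts contribute a factor greater than $1$. So $\Sigma\ge1$. On the other hand, Lemma~\ref{lem:marks} and \eqref{eq:badmass} give
\[
\mathbb E\Sigma\le e^{-n^{1.1}}\sum_{i\ge1}2^{-i}=e^{-n^{1.1}}.
\]
A state is determined by $h$, $j$, $a$ and a word of at most $n^{1.01}$ labels. So there are at most $\exp(n^{1.02})$ choices of state and time, and a union bound finishes the proof.
\end{proof}

We can now complete the description of Painter's strategy. For each $h$ and $j$ as above, let $E=\lceil100/\alpha_{j+1}\rceil$. A \emph{schedule} is a sequence $(a;t_1,g_1;\dots;t_i,g_i)$ of integers with
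\[
0\le i\le E,\qquad 0=t_0<t_1<\dots<t_i\le nL_j^{10},\qquad 1\le g_1,\dots,g_i\le n^2.
\]
There are at most $n^{4E+2}\le\exp(L_j^{1/20})$ schedules. We identify $t_i$ with the time at which $|H_j|$ reaches $t_i$, and call the period from $t_{i-1}$ to $t_i$ the $i$th \emph{epoch}.

Painter runs a learner with parameter $a$ for every schedule. At time $t_i$, including $i=0$, he submits all its covers at level $j$ to the procedure of Lemma~\ref{lem:submit} for this $h$. He also chooses a region $X_i$ satisfying \eqref{eq:X} for its current state, and registers $X_i$ at level $j$.

The state at time $t_i$ is obtained from the state at time $t_{i-1}$ as follows. Consider the vertices that entered $H_j$ in the $i$th epoch and have labels outside $X_{i-1}$. As long as some group contains at least $n/L^4$ of them that are unassigned, he \emph{assigns} those vertices to it. This uses at most $R$ groups. Let $U$ be the set of assigned vertices. He takes the list of orderings of $U$ given by the next lemma, and processes the labels of $U$ in the $g_i$th ordering. (If a required region or ordering does not exist, he uses the empty region or an arbitrary ordering.)

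Each $X_i$ is $j$-small by Lemma~\ref{lem:typical}(a). By Lemma~\ref{lem:learner}(b) and the count of schedules, the hypotheses of Lemmas~\ref{lem:register} and~\ref{lem:submit} hold, even when all values of $h$ are taken together. In particular, w.h.p.\ Painter never gives up.

\begin{lem}\label{lem:orders}
W.h.p., in every epoch of every schedule there is a list of at most $n^2$ orderings of $U$ with the following property. For each $B\subseteq U$, one of the orderings skips at most $b_j+|B|/25$ vertices of $B$.
\end{lem}
\begin{proof}
By \eqref{eq:X} and Lemma~\ref{lem:marks}, the conditional probability that some bad script avoiding $X_{i-1}$ ever occurs in full is at most $e^{-b_j}$. So w.h.p.\ this happens for no schedule. Each vertex of $U$, together with its assigned group, gives a mark that has occurred and avoids $X_{i-1}$. Thus no script formed from these marks is bad.

We may assume $|U|\ge b_j$. Given weights $x\in[0,1]^U$, sort $U$ by decreasing weight, cut it into chunks, and run the resulting script. For $d\ge1$, the chunks $C_0,\dots,C_d$ also form a script, so at most $2^db_j/100\le|C_{d-1}|/25$ vertices of $C_d$ are skipped in expectation. Each of them weighs no more than any vertex of $C_{d-1}$. Hence some ordering skips total weight at most $b_j+\frac1{25}\sum_vx_v$.

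By the minimax theorem, a single distribution on orderings achieves this bound in expectation for all $x$. By Carath\'eodory's theorem, it can be supported on $|U|+1\le n^2$ orderings. Now take $x$ to be the indicator of $B$.
\end{proof}

\subsection{Painter's strategy works}
For $3\le h\le J$, say that a blue clique has \emph{type $h$} if it is covered by at most $L_{h+1}^3$ of the $(h+1)$-groups and, when $h\ge4$, is $h$-spread. Subsets of such a clique have the same type. We show that the entries of such a clique cannot be packed into a much smaller set.

\begin{lem}\label{lem:expand}
W.h.p.\ the following holds for all $3\le h\le J$, all $4\le j\le h+1$, and all $A\subseteq\Omega$ with $\mu(A)\le\alpha_j$. If $B$ is a blue clique of type $h$, and each of its vertices has at least $(h+2-j)(J+1)k$ entries in $A$, then
\[
|B|\le100^{h+2-j}\max\{|A|,\alpha_{j+1}|\Omega|\}.
\]
\end{lem}
\begin{proof}
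Fix $h$, and use the notation of Section~\ref{sec:learn}. We induct downward on $j$. Enlarging $A$ if necessary, we may assume that $a=|A|\ge\alpha_{j+1}|\Omega|\ge n^{0.9}$.

First let $j=h+1$. If $|B|\ge a$, then $a$ marks occur that have distinct labels in $Y(A)$ and use at most $R$ groups. For every group, $\mu_c(Y(A))\le2^\ell\alpha_{h+1}^{k-1}\le L^{-100}$. By Lemma~\ref{lem:marks}, the probability that this happens for some $A$ of size $a$ is at most
\[
\binom{|\Omega|}{a}n^{4R}\frac{(RML^{-100})^a}{a!}\le L^{-80a}.
\]
Summing over $a$ and $h$ settles this case.

Now let $j\le h$. At most $b_j$ vertices of $B$ never enter $H_j$. Choose at most $E$ epochs that contain the entry times of all the others, with at most $|B|/E+1$ of them in each epoch. Choose $g_1,g_2,\dots$ in turn, so that the ordering in each epoch is the one provided by Lemma~\ref{lem:orders} for $B\cap U$. This defines a schedule, which Painter has run. Let $\tilde A_i$ be its cover of $A$ at time $t_i$.

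Among the vertices of $B$ that enter $H_j$ in the $i$th epoch, we discard the following.
\begin{itemize}
\item Those with a label in $X_{i-1}$. There are at most $n/L_j^{0.7}$, by Lemma~\ref{lem:register}.
\item The other unassigned ones. There are at most $L^3\cdot n/L^4$, since $B$ has type $h$. (The vertices are heavy by time $t_i$, so their groups are already final.)
\item Those that are skipped. There are at most $b_j+|B\cap U|/25$.
\item Those that are heavy at time $t_{i-1}$. There are at most $b_j$, by Lemma~\ref{lem:cliques}(b).
\item The others with at least $Jk$ entries in $\tilde A_{i-1}$. There are at most $n/\sqrt{L_j}$, by Lemma~\ref{lem:submit}.
\item Those that boost $A$. There are at most $2a$ over all epochs together, by Lemma~\ref{lem:learner}(a).
\end{itemize}
Including the vertices that never enter $H_j$, we have discarded at most
\[
|B|/25+2a+6En/\sqrt{L_j}\le|B|/25+3a
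\]
vertices.

A remaining vertex of the $i$th epoch was not skipped and did not boost $A$. Since residuals only shrink, it has fewer than $k$ entries in $A\setminus\tilde A_i$. It also has fewer than $Jk$ entries in $\tilde A_{i-1}$. So it has at least $(h+1-j)(J+1)k$ entries in
\[
W_i=(A\cap\tilde A_i)\setminus\tilde A_{i-1}.
\]
The sets $W_i$ are disjoint subsets of $A$. At most $1/\alpha_{j+1}$ of them have measure greater than $\alpha_{j+1}$, and those epochs contain at most $|B|/100+a$ vertices of $B$. In every other epoch we apply the induction hypothesis to $W_i$. Since $E\alpha_{j+2}|\Omega|\le a$, these epochs contain at most
\[
100^{h+1-j}\sum_i\bigl(|W_i|+\alpha_{j+2}|\Omega|\bigr)\le2\cdot100^{h+1-j}a
\]
remaining vertices. Altogether, $0.95|B|\le4a+2\cdot100^{h+1-j}a$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:painter}]
Assume the conclusions of the preceding lemmas, and suppose there is a blue clique $I$ of order $n$ after $T$ turns. All its vertices are active. By Lemma~\ref{lem:cliques}(a), fewer than $n/10$ of them never enter $H_0$. Let $I_1$ consist of the first $n/4$ to enter, and let $t$ be the time at which the last of these does so.

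For $v\in I\setminus I_1$, let $t_v$ be the later of $t$ and the time at which $v$ receives its label and the resulting label edges. Suppose $n/10$ of these vertices lie in $F_0$ at their times $t_v$, and consider the pairs among them. A pair decided before time $t$ has both ends outside $H_0$. A pair decided later has both ends in $F_0$, unless one of them is inactive. So all but $n^2/\rho^3$ of the pairs have a level, contradicting Lemma~\ref{lem:cliques}(a).

Hence there is a set $B\subseteq I\setminus I_1$ of order $n/2$ in which each vertex $v$, at time $t_v$, is light, is not spoiled, and is not missed by any vertex of $I_1$. If such a $v$ had an entry in $\Gamma(u)$ for some $u\in I_1$, then $uv$ would be red. So all entries of all vertices of $B$ lie in
\[
A=\Omega\setminus\bigcup_{u\in I_1}\Gamma(u).
\]
By Lemma~\ref{lem:typical}(d), $|A|\le n/\rho$. Thus $\mu(A)\le L_1^{-100}\le\alpha_4$. Also $\alpha_5|\Omega|\le n/\rho$, since $q^{25}$ is much larger than $Q^{24}$.

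Finally, we split $B$ by type. For $h=3,\dots,J-1$ in turn, as long as some $(h+1)$-group contains at least $n/L_{h+1}^3$ of the remaining vertices, remove those vertices. The vertices removed at stage $h$ form a clique of type $h$, and what remains is $(h+1)$-spread. The final remainder has type $J$. Applying Lemma~\ref{lem:expand} with $j=4$ to each part gives
\[
n/2=|B|\le J\cdot100^Jn/\rho.
\]
This is a contradiction, because $J\cdot100^J\le Q^5$ and $\rho=Q^{25}$.
\end{proof}

\section{Concluding Remarks}
The two bounds in Theorem~\ref{thm:main} come from the same phenomenon. Builder gains control of one more red neighbor each time she raises her scale to a constant power, and there is room to do this about $\log\log n$ times. Painter instead loses a constant \emph{factor} at each scale, so he has to use fewer scales with larger jumps. We suspect that this loss is an artifact of our proof.

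\begin{conj}
$\tilde r(3,n)=\Theta(n^3/\log\log n)$.
\end{conj}

For larger cliques we have proved only an upper bound. Theorem~\ref{thm:builder} saves one logarithm fewer than the bound $r(s,n)=O(n^{s-1}/(\log n)^{s-2})$ of \cite{AKS}, and Theorem~\ref{thm:main} shows that this loss is real when $s=3$. We expect it to be real in general.

\begin{conj}
For every fixed $s\ge4$, $\tilde r(s,n)=n^s/(\log n)^{s-3+o(1)}$.
\end{conj}

A proof would presumably have to combine the learning strategy of Section~\ref{sec:painter} with an algebraic construction such as that of \cite{Br}.

\end{document}
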